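# Optimal sample complexity in the label proportions model with application to noiseless labels

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider binary classification when the training examples come in bags of size $k$ and only the number of positive labels in each bag is disclosed. Earlier bounds leave open how the number of bags needed to learn a class of VC dimension $d$ depends on $k$. We show that the answer is governed by the error $L$ of the best classifier: a bag is worth about $\min(k,1/L)$ labelled examples. For every class with $d\ge4$, the number of bags needed for excess error $\varepsilon$ at confidence $1-\delta$ is
$$\Theta\Big(\big(d+\log(1/\delta)\big)\,\frac{L(L+1/k)}{\varepsilon^2}\Big)$$
as soon as $L\ge2\varepsilon\log^{3/2}(1/\varepsilon)$. For noiseless labels and fixed confidence, the worst case over classes is $\Theta(d\log(k/\varepsilon)/g(k\varepsilon))$, where $g(s)$ is the entropy of the geometric law with mean $s$. All constants are absolute. In the remaining range of $L$, we determine the worst case at fixed confidence within a factor $\log(1/\varepsilon)$. The main tool is a centered all-pairs statistic applied to the mistakes of a pilot classifier.

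**Keywords:** Label proportions, minimax lower bounds, PAC learning, thresholding rule, $U$-statistics, VC dimension.

**MSC2020:** Primary 68Q32, 62H30; secondary 62C20.

## 1 Introduction

Learning from label proportions asks for a classifier of individual examples when labels are released only in aggregate. This happens when votes are counted by district, or when advertising conversions are reported by groups for privacy. We determine how many aggregates are needed.

Let $(X,Y)$ have an unknown law $P$ on $\mathcal X\times\{0,1\}$, and write $\operatorname{err}(h)=P(h(X)\ne Y)$. A *bag* consists of $k$ independent copies $(X_i,Y_i)$, of which we observe
$$X_1,\dots,X_k\qquad\text{and}\qquad S=Y_1+\dots+Y_k .$$
Given a class $H$ of classifiers and $n$ independent bags, a learner must return a classifier $\hat h$, not necessarily in $H$, such that
$$\operatorname{err}(\hat h)\le\inf_{h\in H}\operatorname{err}(h)+\varepsilon \tag{1.1}$$
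with probability at least $1-\delta$. We denote by $n_H(k,L,\varepsilon,\delta)$ the least $n$ for which some learner achieves this for every $P$ with $\inf_H\operatorname{err}\le L$. The learner knows $H,k,L,\varepsilon$ and $\delta$.

The case $k=1$ is ordinary PAC learning. For VC dimension $d$ and fixed confidence, the optimal sample size is of order $d/\varepsilon$ when $L=0$ (Hanneke [10]). When $\varepsilon$ is small compared with $L$, it is of order $dL/\varepsilon^2$ (Devroye and Lugosi [8]; Hanneke, Larsen and Zhivotovskiy [11]).

For larger bags, early methods and guarantees are due to Quadrianto *et al.* [15] and Yu *et al.* [18]. Busa-Fekete *et al.* [5] gave an unbiased estimator of the individual loss, with a variance growing with $k$. Li *et al.* [13] analyzed this estimator, proportion matching and a debiased square loss for VC classes. Their rates are optimal in $d$, $\varepsilon$ and $\delta$ up to logarithms, but their upper and lower bounds differ by powers of $k$. Busa-Fekete *et al.* [6] removed the polynomial growth in $k$ for the square loss and showed that this is essentially optimal when labels may be noisy. Applebaum *et al.* [2] treated general losses. To our knowledge, the best resulting bounds for (1.1) are, up to logarithms, $d/\varepsilon$ bags when $L=0$ and $d/\varepsilon^2$ bags in general. Neither decreases with $k$, although the learner sees $nk$ instances.

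Our approach comes from Sansonnet's work [16] on point processes in which the parent of each child is unobserved. There, a test function is summed over all parent–child pairs and the mean contribution of the false pairs is subtracted. The true pairs carry the signal, and the false ones form a $U$-statistic whose variance grows with the density of points. In a bag, the instances play the part of parents and the positive labels that of children. We exploit a freedom that the point process model does not offer: the children can be thinned. Once the predictions of a pilot classifier are subtracted from $S$, only its mistakes remain, and the cost of the false pairs falls in proportion.

This gives the optimal dependence on $k$, jointly with $d$, $L$ and $\varepsilon$. For $L=0$ it improves the bound $d/\varepsilon$ to $d+d/(k\varepsilon)$ up to a logarithm, and a separate argument finds that logarithm exactly.

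Several other ingredients are borrowed. Debiasing by centering appears for this model in [5, 6, 13], and our estimate of the pilot's error is a form of the debiased square loss of [13]. Median-of-means comparisons are used in [2], and the combination of robust means with chaining is studied in [3]. Treating a small region of the input space separately, to remove a logarithm, is an idea of [11]. Section 4 uses the analysis of three-way majorities from [1] and the counting argument for coin weighing [9].

Section 2 introduces the statistic and states the results for noisy labels. Section 3 specifies the learner, and Section 4 treats noiseless labels. All proofs are in Section 6 (Appendix).

## 2 General results

### 2.1 Notations

Throughout, $H$ has VC dimension $d\ge1$ and satisfies the usual measurability conditions. We take $k\ge1$, $0\le L\le1/2$, $0<\varepsilon\le1/128$ and $0<\delta\le1/10$, and set
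$$p=L+\varepsilon,\qquad V=p+\frac1k,\qquad \ell=\log\frac1\varepsilon,\qquad t=\log\frac1\delta,\qquad \Lambda=d\ell+t .$$
The letters $c$ and $C$ denote positive absolute constants that may differ between occurrences, and $\asymp$ means equality up to such constants. For $A\subset\mathcal X$, we write $P(A)$ for $P(X\in A)$.

Call a function $\varphi:\mathcal X\times\{0,1\}\to[-1,1]$ *observable* if $\varphi(x,y)=a(x)+by$ for a known function $a$ and a known constant $b$. Its sum over a bag can then be computed from the data. Let $\varphi,\psi$ be observable. Denote their sums over one bag by $\Phi,\Psi$, and their sums over an independent bag by $\Phi',\Psi'$. We define
$$T(\varphi,\psi)=\frac{(\Phi-\Phi')(\Psi-\Psi')}{2k}+\frac{\Phi\Psi'}{k^2}.$$

**Lemma 2.1.** *We have $\mathbb E\,T(\varphi,\psi)=\mathbb E[\varphi\psi]$ and*
$$\operatorname{Var}T(\varphi,\psi)\le6\,\mathbb E[\varphi^2]\Big(\mathbb E[\psi^2]+\frac1k\Big).$$

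The term $1/k$ is the cost of the true pairs and the term $\mathbb E[\psi^2]$ is that of the false pairs. Taking differences between two bags makes the $U$-statistic degenerate. This eliminates its first-order projection, which dominates the variance bound of [16] at high density. If $\mathbb E[\psi^2]\le1/k$, the bound is of the same order as for $k$ labelled examples. Otherwise it corresponds to $1/\mathbb E[\psi^2]$ examples.

### 2.2 Description of our method

For a classifier $f$, the residual $\xi_f(x,y)=y-f(x)$ is observable, and
$$\xi_f^2=(1-2f)\,\xi_f=\mathbf 1\{y\ne f(x)\}.$$
Lemma 2.1 shows that $T(\xi_f,\xi_f)$ is unbiased for $\operatorname{err}(f)$, with
$$\operatorname{Var}T(\xi_f,\xi_f)\le6\operatorname{err}(f)\big(\operatorname{err}(f)+1/k\big). \tag{2.1}$$
This suffices to find a pilot $f$ with error $O(p)$.

Fix such a pilot. For $a:\mathcal X\to\{-1,0,1\}$, put
$$w(a)=\mathbb E\big[a(X)\mathbf 1\{Y\ne f(X)\}\big],\qquad u(a)=2w(a)-\mathbb E\,a(X).$$
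We write $w(A)$ and $u(A)$ when $a=\mathbf 1_A$. Flipping $f$ on $A$ decreases its error by exactly $u(A)$. The set function $u$ is additive, and $|u(A)-u(A')|\le P(A\triangle A')$.

From a pair of bags, the quantities $\mathbb E\,a(X)$, $w(a)$ and $u(a)$ have the respective unbiased estimators
$$\bar a=\frac1k\sum_{i=1}^ka(X_i),\qquad W(a)=T\big((1-2f)a,\xi_f\big),\qquad 2W(a)-\bar a .$$
By Lemma 2.1, each of the three has variance at most
$$35\,\mathbb E|a(X)|\,\big(\operatorname{err}(f)+1/k\big). \tag{2.2}$$

The learner uses a thresholding rule to collect the sets on which the pilot errs often. Their union $D$ has mass $O(p)$. It then chooses the best correction of $f$ inside $D$ and outside $D$ separately.

### 2.3 Main results and discussions

**Theorem 1.** *For every class $H$ of VC dimension $d$,*
$$n_H(k,L,\varepsilon,\delta)\le C\,(d+t)\,\frac{pV}{\varepsilon^2}\,\min\Big\{1+\frac{\varepsilon^2\ell^3}{p^2},\ \ell\Big\}.$$

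The lower bound also holds for each individual class.

**Theorem 2.** *If $d\ge4$ and $\varepsilon\le L/16$, then*
$$n_H(k,L,\varepsilon,\delta)\ge c\,(d+t)\,\frac{pV}{\varepsilon^2}.$$

Since $2\ell^{3/2}>16$, the two theorems give the exact order.

**Corollary 2.1.** *If $d\ge4$ and $L\ge2\varepsilon\log^{3/2}(1/\varepsilon)$, then*
$$n_H(k,L,\varepsilon,\delta)\asymp\Big(d+\log\frac1\delta\Big)\frac{L\,(L+1/k)}{\varepsilon^2}.$$

Comparing with $k=1$, one bag is worth $\min(k,1/L)$ labelled examples, up to constants. Thus labels can be aggregated in bags of size up to $1/L$ at the price of a constant factor in the total number of examples. Beyond that size, further instances in a bag bring no gain in the worst case.

## 3 Implementation procedure

Each step uses fresh bags, and sample sizes are rounded up. The absolute constant $K_0$ is chosen large enough first, and $K$ is then chosen large enough. An *estimate at level $s$* is the median-of-means estimate (F4) of Section 6.1, computed from independent copies of the relevant statistic of Section 2.2. We set
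$$\mu=p/\ell,\qquad J=\lfloor40\ell\rfloor+1 .$$

**Step 0 (discretization).** Take $K_0\Lambda/\varepsilon$ instances, ignoring labels. Form $\mathcal F\subset H$ by keeping one classifier for each labelling that $H$ induces on them.

**Step 1 (pilot).** From $K\Lambda V/p$ pairs of bags, estimate the error of every member of $\mathcal F$ at level $\log(|\mathcal F|/\delta)$. Let $f$ minimize the estimate, and set $\mathcal A=\{\{h\ne f\}:h\in\mathcal F\}$. This family contains $\emptyset$ and has VC dimension at most $d$.

**Step 2 (thresholding).** Take $K(J+1)\Lambda V/\mu$ pairs. Compute estimates $\hat P(B)$ and $\hat w(B)$ at level $\log(2|\mathcal F|^{J+1}/\delta)$ for all sets $B=A\setminus(A_1\cup\dots\cup A_J)$ with $A,A_1,\dots,A_J\in\mathcal A$. Start from $D=\emptyset$. As long as some $B=A\setminus D$ with $A\in\mathcal A$ satisfies
$$\hat P(B)\ge\mu\qquad\text{and}\qquad\hat w(B)\ge\hat P(B)/4, \tag{3.1}$$
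add $B$ to $D$, making at most $J$ additions. Then put
$$\mathcal B=\{A\setminus D:\ A\in\mathcal A,\ \hat P(A\setminus D)\le3\mu\}.$$

**Step 3 (outside $D$).** From $K\Lambda(1+\mu V/\varepsilon^2)$ pairs, estimate $u(B)$ for $B\in\mathcal B$ at level $\log(|\mathcal F|/\delta)$. Let $\hat B$ be a maximizer of the estimate.

**Step 4 (inside $D$).** Let $Q$ be the empirical measure of $K\Lambda/\varepsilon$ instances. If $Q(D)>41p$, return $f$. Otherwise put $r_j=41p\,2^{-j}$, and let $j_1$ be the first index with $r_{j_1}\le\varepsilon$.

Equip $\mathcal C=\{A\cap D:A\in\mathcal A\}$ with the distance $Q(E\triangle E')$. Let $\mathcal C_0=\{\emptyset\}$. For $1\le j\le j_1$, let $\mathcal C_j$ be a maximal subset of $\mathcal C$ with pairwise distances larger than $r_j$. Each $E\in\mathcal C_j$ has a predecessor $E^-\in\mathcal C_{j-1}$ within distance $r_{j-1}$.

From $K(\Lambda+(d+t)pV/\varepsilon^2)$ pairs, estimate $u(\mathbf 1_E-\mathbf 1_{E^-})$ at level $\log(2^j|\mathcal C_j|/\delta)$ for all $j$ and $E\in\mathcal C_j$. Adding these estimates along the chain of predecessors gives an estimate of $u(E)$ for each $E\in\mathcal C_{j_1}$. Let $\hat E$ be a maximizer of it.

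**Step 5.** Return $f$ flipped on $\hat B\cup\hat E$.

The *short version* of the procedure takes $\mu=4p$ and $J=0$, so that $D=\emptyset$. It omits Step 4 and sets $\hat E=\emptyset$. Both versions search over $\mathcal F$, and we make no claim of computational efficiency.

## 4 Application to noiseless labels

When $L=0$, Theorem 1 shows that $O(d\ell(1+1/(k\varepsilon)))$ bags suffice at fixed confidence. The logarithm can be determined exactly, because a single bag count may now carry many bits. Let
$$g(s)=\log(1+s)+s\log(1+1/s),$$
which is the entropy of the geometric law on $\{0,1,\dots\}$ with mean $s$. Let $n^*(d,k,L,\varepsilon)$ be the supremum of $n_H(k,L,\varepsilon,1/10)$ over all classes of VC dimension at most $d$.

**Theorem 3.** *For all $d\ge1$, $k\ge1$ and $\varepsilon\le1/128$,*
$$n^*(d,k,0,\varepsilon)\asymp\frac{d\,\log(k/\varepsilon)}{g(k\varepsilon)}.$$
*The upper bound is attained by splitting the bags into three equal groups, choosing in each group a member of $H$ that reproduces all the counts, and taking the majority vote.*

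The formula contains three distinct behaviors.

| Accuracy | Order of the number of bags |
|---|---|
| $\varepsilon\ge k^{-1/2}$ | $d$ |
| $\varepsilon=1/k$ | $d\log k$ |
| $\varepsilon\le k^{-2}$ | $d/(k\varepsilon)$ |

In the last row, the total number of instances is of order $d/\varepsilon$, as if every label had been disclosed. The middle row shows that the factor $\ell$ in Theorem 1 cannot be removed in general.

The right-hand side in Theorem 3 is at least $c\,d(1+1/(k\varepsilon))$, by (6.1) below. Moreover, $n^*$ is nondecreasing in $L$. Using these facts when $L<16\varepsilon$ and Theorem 2 otherwise, we cover all noise levels.

**Corollary 4.1.** *For $d\ge4$ and all $k,L,\varepsilon$,*
$$c\,\frac{d\,pV}{\varepsilon^2}\le n^*(d,k,L,\varepsilon)\le C\,\frac{d\,pV}{\varepsilon^2}\log\frac1\varepsilon .$$

## 5 Conclusion

The price of aggregating labels depends on the product $kL$, the expected number of mistakes of the best classifier in one bag. We have determined the sample complexity up to absolute constants when $L\ge2\varepsilon\log^{3/2}(1/\varepsilon)$, and in the worst case over classes when $L=0$. Between these ranges, our bounds may differ by a factor $\log(1/\varepsilon)$. We have not determined the exact order there, nor the dependence on $\delta$ in Theorem 3. It would also be useful to reach these rates efficiently for specific classes such as halfspaces.

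## 6 Appendix: Proofs

### 6.1 Known results

Facts (F1)–(F3) concern a family of sets of VC dimension at most $d$.

**(F1)** (Sauer's lemma, see [4].) The family has at most $(eN/d)^d$ traces on $N\ge d$ points.

**(F2)** ([4].) With probability at least $1-\delta$, an i.i.d. sample of size at least $C\Lambda/\varepsilon$ meets every member of mass larger than $\varepsilon$.

**(F3)** ([12].) For a probability $Q$ and $0<\eta\le1$, a subfamily with pairwise distances $Q(E\triangle E')>\eta$ has at most $e(d+1)(2e/\eta)^d$ members.

**(F4)** (See [14].) Let $s\ge1$, and take $m\ge9s$ i.i.d. variables of variance $\sigma^2$. Form $\lceil8s\rceil$ disjoint blocks of size $\lfloor m/\lceil8s\rceil\rfloor$. With probability at least $1-e^{-s}$, the median of the block averages is within $9\sigma\sqrt{s/m}$ of the mean.

**(F5)** (Fano's inequality, see [7].) Let $\theta$ be uniform on a finite set $\Theta$. If a list of at most $v$ elements, computed from the data, contains $\theta$ with probability at least $9/10$, then $I(\theta;\text{data})\ge\frac9{10}\log(|\Theta|/v)-\log2$.

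**(F6)** (See [17, Chapter 2].) Let $\mathsf h^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. The total variation between $P^{\otimes n}$ and $P'^{\otimes n}$ is at most $\sqrt n\,\mathsf h$. Any test between them has maximal error probability at least $\frac14(1-\mathsf h^2/2)^{2n}$. If laws indexed by $\{\pm1\}^q$ are within total variation $1/4$ whenever their indices differ in one coordinate, every estimator of the index has maximal expected Hamming error at least $3q/8$.

The function $g$ is increasing and concave, with $g(0)=0$. It is the largest entropy of a law on $\{0,1,\dots\}$ with mean $s$ [7]. From $g(s)\le1+\log(1+s)$ and $g(s)\le s+s\log(1+1/s)$, we get
$$\varepsilon\le g(k\varepsilon)\le C\min(1,k\varepsilon)\log(k/\varepsilon), \tag{6.1}$$
where the lower bound uses $g(k\varepsilon)\ge g(\varepsilon)\ge\varepsilon$.

### 6.2 Technical lemmas

The two lemmas below are used for Theorem 3. Let $\rho_k(v)$ be the probability that a sum of $k$ independent variables vanishes, when each equals $1$, $-1$, $0$ with probabilities $v/2$, $v/2$, $1-v$. Fourier inversion and the bound $|1-v+v\cos\theta|\le e^{-v(1-|\cos\theta|)}$ give
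$$\rho_k(v)\le\bar\rho(kv),\qquad \bar\rho(s):=\frac2\pi\int_0^{\pi/2}e^{-s(1-\cos\theta)}\,d\theta\le\frac C{\sqrt s}. \tag{6.2}$$

**Lemma 6.1.** *Take $N=nk$ numbers in $\{-1,0,1\}$, of which $r\ge1$ are nonzero. Distribute them uniformly at random into $n$ bags of size $k$. The probability that every bag has sum zero is at most $(N+1)^2e^{-c\,n\,g(r/n)}$.*

*Proof.* The probability is zero unless each sign occurs $r/2$ times, which we assume.

Suppose that $r\le n/4$. A bag with sum zero cannot contain exactly one nonzero number, so these numbers must all lie in some set of $r/2$ bags. This has probability at most
$$\binom n{r/2}\Big(\frac r{2n}\Big)^r\le\Big(\frac{er}{2n}\Big)^{r/2}.$$
We conclude because $g(s)\asymp s\log(2/(es))$ for $s\le1/4$.

Suppose that $r>n/4$. Draw $N$ independent variables as in the definition of $\rho_k(r/N)$. Conditionally on each sign occurring $r/2$ times, their arrangement is uniform. This type is the most probable of at most $(N+1)^2$ types [7, Section 11.1]. The probability we seek is therefore at most $(N+1)^2\bar\rho(r/n)^n$. The function $\bar\rho$ is continuous, smaller than $1$ on $(0,\infty)$, and satisfies (6.2). Hence $-\log\bar\rho(s)\ge c\,g(s)$ for $s\ge1/4$. ∎

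**Lemma 6.2.** *Let $\mathcal E$ be a family of subsets of a fixed set $A$, with VC dimension at most $d$. Let $P_N$ be the empirical measure of $N$ independent instances. Then*
$$\mathbb E\sup_{E\in\mathcal E}\big(P(E)-2P_N(E)\big)\le\frac{5d}N\log\Big(e+\frac{eN P(A)}d\Big).$$

*Proof.* Introduce an independent copy $P'_N$ and write
$$P'_N-2P_N=\tfrac32(P'_N-P_N)-\tfrac12(P'_N+P_N).$$
Symmetrization with independent uniform signs $\sigma_i$ bounds the left-hand side of the lemma by
$$\frac2N\,\mathbb E\sup_{E\in\mathcal E}\sum_{i=1}^N\Big(\frac32\sigma_i-\frac12\Big)\mathbf 1_E(X_i).$$
For $\lambda=4/9$ we have $\mathbb E\,e^{\lambda(3\sigma_i-1)/2}\le e^{9\lambda^2/8-\lambda/2}=1$. Given the instances, the expected supremum is thus at most $9/4$ times the logarithm of the number of traces. If $N_A$ instances lie in $A$, (F1) bounds that number by $(e+eN_A/d)^d$. Jensen's inequality completes the proof. ∎

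### 6.3 Proof of Lemma 2.1

Put $a=\mathbb E[\varphi^2]$ and $b=\mathbb E[\psi^2]$. Let $\tilde\varphi_i=\varphi(X_i,Y_i)-\varphi(X'_i,Y'_i)$, and define $\tilde\psi_i$ likewise. The pairs $(\tilde\varphi_i,\tilde\psi_i)$ are independent and centered, with $\mathbb E\tilde\varphi_i^2\le2a$, $\mathbb E\tilde\psi_i^2\le2b$ and $|\tilde\psi_i|\le2$. We have
$$(\Phi-\Phi')(\Psi-\Psi')=\sum_i\tilde\varphi_i\tilde\psi_i+\sum_{i\ne j}\tilde\varphi_i\tilde\psi_j .$$
The first sum has mean $2k\operatorname{Cov}(\varphi,\psi)$ and variance at most $8ka$. The second is centered and uncorrelated with the first. Its variance is
$$k(k-1)\Big(\mathbb E\tilde\varphi_1^2\,\mathbb E\tilde\psi_1^2+\big(\mathbb E\tilde\varphi_1\tilde\psi_1\big)^2\Big)\le8k^2ab .$$
So the first term of $T$ has mean $\operatorname{Cov}(\varphi,\psi)$ and variance at most $2a(b+1/k)$. The second term has mean $\mathbb E\varphi\,\mathbb E\psi$ and second moment at most $ab$, since $\mathbb E\Phi^2\le k^2a$ and $\mathbb E\Psi'^2\le k^2b$. Finally, $(\sqrt2+1)^2\le6$. ∎

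### 6.4 Proof of Theorem 1

We analyze each step conditionally on the preceding ones. Six events will be used, each failing with probability at most $\delta$. For large $K$, every application of (F4) satisfies $m\ge9s$.

#### 6.4.1 The pilot

By (F1), $\log|\mathcal F|\le C\Lambda$. Fix $h^*\in H$ with $\operatorname{err}(h^*)\le\inf_H\operatorname{err}+\varepsilon$. Let $f^\circ\in\mathcal F$ agree with $h^*$ on the instances of Step 0. Applying (F2) to the sets $\{h\ne h^*\}$, we obtain on a first event
$$\operatorname{err}(f^\circ)\le\inf_H\operatorname{err}+2\varepsilon\le2p .$$

For every $x\ge0$ we have $x(x+1/k)\,p/V\le\max(x,p)^2$. By (2.1), (F4) and a union bound, on a second event every $h\in\mathcal F$ has its error estimated within $\max(\operatorname{err}(h),p)/4$. The estimate for $f^\circ$ is then at most $5p/2$. It follows that
$$\operatorname{err}(f)\le4p .$$
In particular, the variance bound (2.2) is at most $140\,V\,\mathbb E|a(X)|$. We put $A^\circ=\{f^\circ\ne f\}\in\mathcal A$.

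#### 6.4.2 The thresholding step

The level in Step 2 is at most $C(J+1)\Lambda$. On a third event, all sets $B$ considered in that step satisfy
$$|\hat P(B)-P(B)|\vee|\hat w(B)-w(B)|\le C\sqrt{P(B)\mu/K}\le\frac{P(B)+\mu}{100}. \tag{6.3}$$

Suppose that $B$ passes the test (3.1). Then $P(B)\ge99\mu/101$, so both errors in (6.3) are at most $P(B)/40$. Hence
$$P(B)\ge\mu/2,\qquad w(B)\ge\Big(\frac{39}{160}-\frac1{40}\Big)P(B)\ge\frac{P(B)}5 .$$
The added sets are disjoint, and their values of $w$ sum to at most $\operatorname{err}(f)\le4p$. Therefore
$$P(D)\le20p,$$
and there are at most $40p/\mu=40\ell<J$ additions. So the loop ends because no set passes the test.

Now let $B=A\setminus D$ with $A\in\mathcal A$ and $P(B)\ge2\mu$. The errors in (6.3) are again at most $P(B)/40$, so $\hat P(B)\ge\mu$. Since $B$ fails the test,
$$w(B)\le\Big(\frac{41}{160}+\frac1{40}\Big)P(B)<\frac{P(B)}2,$$
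that is, $u(B)<0$. On the other hand, (6.3) shows that $\mathcal B$ contains every set $A\setminus D$ of mass less than $2\mu$, including $\emptyset$. It also shows that all members of $\mathcal B$ have mass at most $4\mu$. Whether or not $P(A^\circ\setminus D)\ge2\mu$, we conclude that
$$\max_{B\in\mathcal B}u(B)\ge u(A^\circ\setminus D). \tag{6.4}$$

#### 6.4.3 The two corrections

In Step 3, each statistic has variance at most $C\mu V$. On a fourth event, all estimates are within $\varepsilon$ of their targets. With (6.4), this gives
$$u(\hat B)\ge u(A^\circ\setminus D)-2\varepsilon. \tag{6.5}$$

We turn to Step 4. By Bernstein's inequality and a union bound, on a fifth event,
$$P(G)\le2Q(G)+\varepsilon\qquad\text{and}\qquad Q(G)\le2P(G)+\varepsilon$$
hold for $G=D$ and for all $G=E\triangle E'$ with $E,E'\in\mathcal C$. In particular, $Q(D)\le41p$.

The members of $\mathcal C_j$ are separated by more than $2^{-j}$ under $Q(\cdot\mid D)$. Thus (F3) gives $\log|\mathcal C_j|\le Cdj$ for $j\ge1$; this is trivial if $Q(D)=0$. As $j_1\le C\ell$, the levels in Step 4 are at most $C(dj+t)\le C\Lambda$.

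For $j\le j_1$ we have $r_{j-1}>\varepsilon$. Each $E\in\mathcal C_j$ therefore satisfies $P(E\triangle E^-)\le3r_{j-1}$. Let $m$ be the number of pairs used in this step. On a sixth event, (2.2) and (F4) bound the total error along any chain by
$$C\sum_{j\ge1}\sqrt{\frac{2^{-j}pV(dj+t)}m}\le C\sqrt{\frac{pV(d+t)}m}\le\varepsilon .$$
By maximality, some $E\in\mathcal C_{j_1}$ is within $Q$-distance $\varepsilon$ of $A^\circ\cap D$, hence within $P$-distance $3\varepsilon$. Consequently,
$$u(\hat E)\ge u(A^\circ\cap D)-5\varepsilon. \tag{6.6}$$

#### 6.4.4 Completion of the proof

The sets $\hat B$ and $\hat E$ are disjoint. By (6.5) and (6.6), with probability at least $1-6\delta$,
$$\operatorname{err}(\hat h)\le\operatorname{err}(f)-u(A^\circ)+7\varepsilon=\operatorname{err}(f^\circ)+7\varepsilon\le\inf_H\operatorname{err}+9\varepsilon .$$
Since $V\ge p$, the number of bags used is at most
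$$C\Big(\frac\Lambda{k\varepsilon}+\frac{\ell^2\Lambda V}p+\frac{\Lambda\mu V}{\varepsilon^2}+\frac{(d+t)pV}{\varepsilon^2}\Big).$$
We have $\Lambda\le(d+t)\ell$ and $\Lambda\mu\le(d+t)p$. Moreover,
$$\frac\ell{k\varepsilon}\le\frac Vp\cdot\frac{\ell p}\varepsilon\le\frac Vp\Big(\ell^2+\frac{p^2}{\varepsilon^2}\Big).$$
The total is therefore at most $C(d+t)(V/p)(p^2/\varepsilon^2+\ell^3)$.

In the short version, $P(A^\circ)\le\operatorname{err}(f)+\operatorname{err}(f^\circ)\le6p<2\mu$. By (6.3), $A^\circ\in\mathcal B$ and all members of $\mathcal B$ have mass at most $4\mu$. So (6.5) holds with $D=\emptyset$, and the same guarantee follows. This version uses at most $C\Lambda pV/\varepsilon^2$ bags.

It remains to run the cheaper version with $(\varepsilon/9,\delta/6)$ in place of $(\varepsilon,\delta)$. This changes $p$, $V$, $\ell$ and $t$ by constant factors only. ∎

### 6.5 Proof of Theorem 2

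Let $1\le q\le\lfloor d/2\rfloor-1$. Choose points $x_0,x_*,x_1^\pm,\dots,x_q^\pm$ shattered by $H$, and put $\gamma=8\varepsilon/L\le1/2$ and $\alpha=L/(2q)$. For $\sigma\in\{\pm1\}^q$, define $P_\sigma$ as follows.

| Point | Mass | Probability that $Y=1$ |
|---|---|---|
| $x_0$ | $1-2L$ | $0$ |
| $x_*$ | $L$ | $1/2$ |
| $x_j^\pm$ | $\alpha$ each | $(1\pm\sigma_j\gamma)/2$ |

On these points, some member of $H$ is a Bayes classifier, and its error is at most $L$. Given a learner, set $\hat\sigma_j=2\hat h(x_j^+)-1$. The excess error of $\hat h$ is at least $\gamma\alpha=4\varepsilon/q$ times the Hamming distance between $\hat\sigma$ and $\sigma$.

Let $\sigma$ and $\sigma'$ differ only in coordinate $j$. We bound the Hellinger distance between the two laws of one bag. The instances have the same law under both, so we condition on them. Let $M$ be the number of copies of $x_*$. Let $r$ be the absolute difference between the numbers of copies of $x_j^+$ and of $x_j^-$.

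The sum of the labels of one copy of $x_j^+$ and one copy of $x_j^-$ has the same law under $\sigma$ and $\sigma'$. Only the $r$ unmatched copies matter, and we change their label laws one at a time. Convolution does not increase the Hellinger distance, so each change costs at most $\mathsf h(\nu_+,\nu_-)$, where
$$\nu_\pm=\operatorname{Bin}(M,\tfrac12)*\operatorname{Ber}\big(\tfrac{1\pm\gamma}2\big).$$
With respect to $\operatorname{Bin}(M+1,\frac12)$, the law $\nu_\pm$ has density $1\pm\gamma Z$, where $Z(s)=2s/(M+1)-1$. Since $\mathbb EZ^2=1/(M+1)$ and $(\sqrt{1+x}-\sqrt{1-x})^2\le2x^2$, we get
$$\mathsf h^2(\nu_+,\nu_-)\le\frac{2\gamma^2}{M+1}.$$

Given $M$, each remaining instance equals $x_j^+$ or $x_j^-$ with probability $\alpha/(1-L)\le2\alpha$ each. Hence $\mathbb E[r^2\mid M]\le4k\alpha$. Also $\mathbb E[1/(M+1)]\le\min(1,1/(kL))$. By the triangle inequality and averaging over the instances, the squared Hellinger distance for one bag is at most
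$$2\gamma^2\,\mathbb E\frac{r^2}{M+1}\le\frac{4\gamma^2\min(kL,1)}q=\frac{256\,\varepsilon^2}{q\,L\max(L,1/k)}=:\kappa_q .$$

Take $q=\lfloor d/2\rfloor-1\ge d/5$. If $n\kappa_q\le1/16$, then (F6) gives a $\sigma$ with expected Hamming error at least $3q/8$. That error exceeds $q/4$ with probability at least $1/6>\delta$, and the excess error then exceeds $\varepsilon$. Thus $n_H>1/(16\kappa_q)$.

Take next $q=1$, for which $\kappa_1\le1$. By (F6), a successful learner needs
$$\delta\ge\tfrac14(1-\kappa_1/2)^{2n}\ge\tfrac14e^{-2n\kappa_1},$$
so $n_H\ge c\,t/\kappa_1$. Since $p\asymp L$ and $V\asymp\max(L,1/k)$, the two bounds prove the theorem. ∎

### 6.6 Proof of Theorem 3

#### 6.6.1 Upper bound

When $\inf_H\operatorname{err}=0$, the label is almost surely a function of the instance, and every finite sample is almost surely labelled correctly by some member of $H$. Let $E_h$ be the set on which $h$ errs. For a large absolute constant $K$, take
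$$n=\Big\lceil\frac{K\,d\log(k/\varepsilon)}{g(k\varepsilon)}\Big\rceil,\qquad N=nk .$$
By (6.1), $1/\varepsilon\le N/d\le2K(k/\varepsilon)^2$. Let $\hat h\in H$ reproduce the counts of $n$ bags.

The sample may be generated by drawing $N$ labelled points and then distributing them uniformly into bags. Condition on the points. By (F1), the vector $(h(X_i)-Y_i)_{i\le N}$ takes at most $(eN/d)^d$ values as $h$ ranges over $H$. We apply Lemma 6.1 to those with at least $\varepsilon N$ nonzero coordinates. Using $(N+1)^2\le(eN/d)^{2d}$, we obtain, for $K$ large enough,
$$\mathbb P\big(P_N(E_{\hat h})\ge\varepsilon\big)\le(eN/d)^{3d}e^{-c\,n\,g(k\varepsilon)}\le(eN/d)^{-d}\le\varepsilon .$$
Hence $\mathbb E\,P_N(E_{\hat h})\le2\varepsilon$.

We now follow the argument of [1]. Put $\pi(x)=\mathbb P(x\in E_{\hat h})$. For $i\ge1$, let $A_i=\{2^{-i}<\pi\le2^{1-i}\}$ and $y_i=P(A_i)/\varepsilon$. Apply Lemma 6.2 to the sets $A_i\cap E_h$. Since $d/N\le\varepsilon$ and $x\mapsto x\log(e+ea/x)$ is increasing for every $a\ge0$, we get
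$$2^{-i}P(A_i)\le\mathbb E\,P(A_i\cap E_{\hat h})\le4\varepsilon+5\varepsilon\log(e+ey_i).$$
Thus $y_i\le2^i(9+5\log(1+y_i))$, which implies $y_i\le Ci2^i$.

The majority of three independent copies of $\hat h$ errs at $x$ with probability at most $3\pi(x)^2$. Its expected error is therefore at most
$$12\,\varepsilon\sum_{i\ge1}4^{-i}y_i\le C\varepsilon .$$
We apply Markov's inequality and divide $\varepsilon$ by a constant. By concavity of $g$, this changes $n$ by a constant factor only.

#### 6.6.2 A counting bound

Let $M=\lfloor1/(8\varepsilon)\rfloor\ge16$, and let $X$ be uniform on $\{1,\dots,d\}\times\{1,\dots,M\}$. Consider the classifiers $h_\theta(j,x)=\mathbf 1\{x=\theta_j\}$, which form a class of VC dimension at most $d$. Draw $\theta$ uniformly from $\{1,\dots,M\}^d$, and set $Y=h_\theta(X)$.

A classifier with error at most $\varepsilon$ misclassifies at most $d/8$ points, so it determines all but at most $d/8$ coordinates of $\theta$. This gives a list of at most $2^dM^{d/8}$ candidates. By (F5), a successful learner needs
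$$I(\theta;\text{data})\ge\tfrac9{16}\,d\log M-\log2\ge\tfrac14\,d\log M .$$
The instances are independent of $\theta$, and each count has mean $k/M\le16k\varepsilon$. The information is thus at most $n\,g(16k\varepsilon)\le16\,n\,g(k\varepsilon)$. Therefore
$$n^*(d,k,0,\varepsilon)\ge c\,\frac{d\log(1/\varepsilon)}{g(k\varepsilon)}. \tag{6.7}$$

#### 6.6.3 A bound independent of the bag size

We prove that
$$n^*(d,k,0,\varepsilon)\ge c\,d. \tag{6.8}$$
By (6.7), at least one bag is needed, so we may assume that $q=\lfloor d/2\rfloor\ge4$. Let $X$ be uniform on $\{1,\dots,q\}\times(\mathbb R/\mathbb Z)$, and consider
$$h_\theta(j,x)=\mathbf 1\{x\in[\theta_j,\theta_j+\tfrac12)\}.$$
Half-circles shatter at most two points, so this class has VC dimension at most $2q\le d$. Set $Y=h_\theta(X)$ with $\theta_j=\omega_j/2+U_j$. Here the $\omega_j$ are uniform bits, the $U_j$ are uniform on $[0,1/4]$, and all are independent.

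On $\{j\}\times[1/4,1/2)$, the label equals $1-\omega_j$. Taking the majority value of $\hat h$ on each such set recovers all but at most $8\varepsilon q\le q/16$ of the bits whenever $\operatorname{err}(\hat h)\le\varepsilon$. A Hamming ball of radius $q/16$ has at most $e^{q/4}$ elements. By (F5), a successful learner needs $I(\omega;\text{data})\ge q/5$.

Suppose that $n\le q$, since (6.8) holds otherwise. Write $\mathbf X$ for the instances, $\mathbf S$ for the vector of counts, and $\operatorname{Ent}$ for Shannon entropy. Each count has law $\operatorname{Bin}(k,1/2)$, so
$$\operatorname{Ent}(\mathbf S\mid\mathbf X)\le n\log(C\sqrt k).$$
Let $\mathbf S'$ be the counts obtained from the same $\mathbf X$ and $\omega$ and an independent copy $U'$ of $U$. Shannon entropy dominates collision entropy, so Jensen's inequality gives
$$\operatorname{Ent}(\mathbf S\mid\mathbf X,\omega)\ge-\log\mathbb P(\mathbf S=\mathbf S').$$
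Given $(\omega,U,U')$, the two classifiers differ on a set of mass $\Delta=\frac2q\sum_j|U_j-U'_j|$, and the two signs of their difference are equally likely. By (6.2),
$$\mathbb P(\mathbf S=\mathbf S')=\mathbb E\,\rho_k(\Delta)^n\le(C/\sqrt k)^n\,\mathbb E\,\Delta^{-n/2}.$$
The arithmetic–geometric mean inequality, followed by Jensen's inequality with $n/q\le1$, yields
$$\mathbb E\,\Delta^{-n/2}\le\Big(\mathbb E|U_1-U'_1|^{-n/(2q)}\Big)^q\le\Big(\mathbb E|U_1-U'_1|^{-1/2}\Big)^n\le C^n .$$
The terms in $\log k$ cancel, and we are left with
$$I(\omega;\text{data})=\operatorname{Ent}(\mathbf S\mid\mathbf X)-\operatorname{Ent}(\mathbf S\mid\mathbf X,\omega)\le Cn .$$
This proves (6.8).

Finally, $\log(k/\varepsilon)=\log(k\varepsilon)+2\log(1/\varepsilon)\le g(k\varepsilon)+2\log(1/\varepsilon)$. Hence
$$\frac{d\log(k/\varepsilon)}{g(k\varepsilon)}\le d+\frac{2d\log(1/\varepsilon)}{g(k\varepsilon)},$$
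and the lower bound of Theorem 3 follows from (6.7) and (6.8). ∎
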